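\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb{I}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Limit laws for the continued fraction digit sum]
{An elementary proof of the limit laws for the\\ continued fraction digit sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the uniform law and the large
deviation law of Kesseb\"ohmer and Slassi for continued fraction digit sums.
Both follow by summing one two-sided inequality, and neither ergodic theory
nor a Tauberian theorem is needed. For some unbounded initial densities the
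large deviation law as originally stated lacks a term, which we supply.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\lambda$ be Lebesgue measure on $\I:=[0,1]\setminus\Q$. We write the
continued fraction of $x\in\I$ as
\[
x=[a_1,a_2,\ldots]=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}
\]
and its digit sums as $S_0:=0$ and $S_k:=a_1+\cdots+a_k$. The digits are not
integrable. Khinchin \cite{Kh} showed that $S_k/(k\log k)$ nevertheless tends
to $1/\log 2$ in measure. This convergence does not hold almost everywhere
(see Philipp \cite{Ph}), but by Diamond and Vaaler \cite{DV} it does once the
largest digit is removed. For the stable limit law see Heinrich \cite{Hei} and
Hensley \cite{Hen}.

Kesseb\"ohmer and Slassi \cite{KS} studied how closely the digit sums approach
a given level $n$ from below. With
\[
X_n:=\max\{S_k:\ k\ge0,\ S_k\le n\},
\]
their results for Lebesgue measure read as follows.
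\begin{itemize}
\item \textbf{Uniform Law:} For each $t\in(0,1)$,
\[
\lambda\left(\frac{\log(n-X_n)}{\log n}\le t\right)\longrightarrow t.
\]
\item \textbf{Large Deviation Law:} For each $a\in(0,1)$,
\[
\lambda\left(\frac{n-X_n}{n}>a\right)\sim\frac{-\log a}{\log n}.
\]
\end{itemize}
Here $\log 0:=-\infty$, limits are taken as $n\to\infty$, and $\sim$ says that
the ratio of the two sides tends to $1$.

The main theorem of \cite{KS} asserts the first law for all probability
measures $\nu\ll\lambda$. It asserts the second for $d\nu=f\,d\mu$, where
$d\mu:=dx/x$ and $f$ lies in
\[
\mathcal D:=\Bigl\{f\in C^2((0,1)):\ f\ge0,\ f'>0,\ f''\le0,\
\textstyle\int f\,d\mu=1\Bigr\}.
\]
Theorem \ref{thm:main} below covers all these measures, with one necessary
correction. The large deviation probability contains the additional term
$\nu(a_1>n)$. This term is negligible whenever $d\nu/d\lambda$ is bounded, but
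not for every $f\in\mathcal D$, and Example \ref{ex} is a counterexample to the
uncorrected assertion. We prove the corrected formula for all
$f\in\mathcal D$, and hence the original one in every case in which it is true.

The proof in \cite{KS} combines Thaler's uniform ergodic theorem for transfer
operators \cite{Th}, Aaronson's relation between return sequences and wandering
rates \cite{Aa}, a monotone density argument, and a general limit theorem from
\cite{KS07}. The last of these is a dynamical version of Erickson's uniform
law for renewal processes \cite{Er}. In the background are Karamata's Tauberian
theorem and Aaronson's compactness theorem. The closely related asymptotic of
$\lambda(X_n=n)$ was found with the same tools by Kesseb\"ohmer and Stratmann
\cite{KSt}. Heersink \cite{Hee} made it effective and removed most of the
ergodic theory, using Laplace transforms and Freud's Tauberian theorem. A
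general approach to such asymptotics is the operator renewal theory of
Melbourne and Terhesiu \cite{MT}.

Our proof uses only calculus and the density of the polynomials in
$L^1(\lambda)$. Its point is that, for $f\in\mathcal D$, a single
non-increasing sequence of numbers $u_k$ satisfies
\[
\frac{u_{n-j}}{j+2}\le\nu(n-X_n=j)\le\frac{u_{n-j}}{j+1},\qquad 0\le j<n.
\]
The fact that $\nu$ has total mass one then forces $u_n\sim1/\log n$, and both
laws become statements about the harmonic series.

Several ingredients have earlier sources, although we prove all that we use.
The Farey map, the classical decomposition by the last renewal, and the key
fact that the transfer operator preserves increasing concave functions all
appear in \cite{KS}. For this fact we give a symmetry argument in place of the
computation of two derivatives. Deducing monotonicity by evaluating the
operator at $1$ is an idea of \cite{KSt}. That paper also uses a one-sided
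comparison with the harmonic series, with unspecified constants, to reprove
the result $\liminf\lambda(X_n=n)=0$ of Fiala and Kleban \cite{FK}. Passing to
further densities by linearity is suggested in \cite[Remark 2]{Hee}.

In Section \ref{sec:renewal} we derive the two laws from the inequality above.
In Section \ref{sec:cf} we verify the inequality for digit sums, and then state
and prove the theorem.

\section{Elementary renewal theory}\label{sec:renewal}

\subsection{Preliminaries}

Throughout this section $\nu$ is a probability measure and $Y_n$, $n\ge1$, are
random variables with values in $\{0,\ldots,n\}$ such that $\nu(Y_n=n)\to0$. We
assume that there are numbers $u_1\ge u_2\ge\cdots\ge0$ with
\begin{equation}\label{eq:R}
\frac{u_{n-j}}{j+2}\le\nu(Y_n=j)\le\frac{u_{n-j}}{j+1},\qquad 0\le j<n.
\end{equation}
Put $H_m:=1+\frac12+\cdots+\frac1m=\log m+O(1)$ and
$\bar u_n:=(u_1+\cdots+u_n)/n$. Summing \eqref{eq:R} over $j<m$ gives
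\begin{equation}\label{eq:sum}
(H_m-1)\,u_n\le\nu(Y_n<m)\le H_m\,u_{n-m+1},\qquad 1\le m\le n.
\end{equation}

\begin{lem}\label{lem:u}
We have $u_n\sim\bar u_n\sim1/\log n$.
\end{lem}

\begin{proof}
Taking $m=n$ in \eqref{eq:sum} yields
\begin{equation}\label{eq:upper}
(H_n-1)\,u_n\le1.
\end{equation}
In particular $u_n\to0$, and so $\bar u_n\to0$. By \eqref{eq:sum} and
\eqref{eq:R} at time $2n$,
\begin{equation}\label{eq:lower}
1-\nu(Y_{2n}=2n)=\nu(Y_{2n}<n)+\nu(n\le Y_{2n}<2n)\le H_nu_n+\bar u_n.
\end{equation}
The two bounds show that $H_nu_n\to1$. Finally, with
$\ell:=\lceil n/\log^2n\rceil$, monotonicity gives
$u_n\le\bar u_n\le u_1\ell/n+u_\ell\sim1/\log n$.
\end{proof}

\subsection{Limit laws}

\begin{prop}\label{prop}
For all $t,a\in(0,1)$ we have
\[
\nu(Y_n\le n^t)\longrightarrow t
\qquad\text{and}\qquad
\nu(an<Y_n<n)\sim\frac{-\log a}{\log n}.
\]
\end{prop}

\begin{proof}
Take $m=\lfloor n^t\rfloor+1$ in \eqref{eq:sum}. Then $H_m\sim t\log n$ and
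$n-m+1\sim n$, so both bounds tend to $t$ by Lemma \ref{lem:u}.

Next sum \eqref{eq:R} over $an<j<n$, writing $u_{n-j}=u_n+(u_{n-j}-u_n)$. Since
$u_k\ge u_n$ for $k\le n$, we get
\[
u_n\sum_{an<j<n}\frac1{j+2}\ \le\ \nu(an<Y_n<n)\ \le\
u_n\sum_{an<j<n}\frac1{j+1}+\frac1{an}\sum_{k=1}^n(u_k-u_n).
\]
Both sums over $j$ tend to $-\log a$. By Lemma \ref{lem:u} we have
$u_n\sim1/\log n$, and the last term is $(\bar u_n-u_n)/a=o(1/\log n)$.
\end{proof}

\section{Application to continued fractions}\label{sec:cf}

From now on $Y_n:=n-X_n$. The sets
$\{Y_n=n\}=\{a_1>n\}=\I\cap(0,\frac1{n+1})$ decrease to the empty set, so
$\nu(Y_n=n)\to0$ for every probability measure $\nu$ on $\I$. It remains to
establish \eqref{eq:R}.

\subsection{The Farey map}

The Farey map is given by $Tx:=x/(1-x)$ for $x\le\frac12$ and $Tx:=(1-x)/x$ for
$x>\frac12$. In terms of digits,
\[
T[a_1,a_2,\ldots]=
\begin{cases}
[a_1-1,a_2,\ldots], & a_1\ge2,\\
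[a_2,a_3,\ldots], & a_1=1.
\end{cases}
\]
Thus $T$ shifts the set $\Sigma(x):=\{S_1(x),S_2(x),\ldots\}$ down by one:
\begin{equation}\label{eq:shift}
m\in\Sigma(Tx)\iff m+1\in\Sigma(x),\qquad m\ge1.
\end{equation}
The inverse branches of $T$ are $x/(1+x)$ and $1/(1+x)$, and both have
derivative of modulus $(1+x)^{-2}$. By a change of variables, the image of the
measure $f\,d\mu$ under $T$ is therefore $\hat Tf\,d\mu$, where
\[
\hat Tf(x):=\frac1{1+x}\,f\Bigl(\frac x{1+x}\Bigr)
+\frac x{1+x}\,f\Bigl(\frac1{1+x}\Bigr),\qquad x\in[0,1].
\]

Let $\mathcal C$ be the set of non-decreasing concave functions
$f:[0,1]\to[0,\infty)$ with $\int f\,d\mu=1$. Each $f\in\mathcal D$ extends
continuously to $[0,1]$, and in this sense $\mathcal D\subset\mathcal C$.

\begin{lem}\label{lem:cone}
If $f\in\mathcal C$, then $\hat Tf\in\mathcal C$ and $\hat Tf(1)\le f(1)$.
\end{lem}

\begin{proof}
The function $h(y):=(1-y)f(y)$ is concave on $[0,1]$. Indeed, if $w=py+qz$ with
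$p,q\ge0$ and $p+q=1$, then
\[
ph(y)+qh(z)=(1-w)\bigl(pf(y)+qf(z)\bigr)-pq\,(y-z)\bigl(f(y)-f(z)\bigr)\le h(w).
\]
So $g(y):=h(y)+h(1-y)$ is concave and symmetric about $\frac12$, and hence
non-decreasing on $[0,\frac12]$. Now $\hat Tf(x)=g(x/(1+x))$, and
$x\mapsto x/(1+x)$ is an increasing concave map of $[0,1]$ onto $[0,\frac12]$.
Therefore the probability density $\hat Tf$ is non-decreasing and concave.
Lastly, $\hat Tf(1)=f(\frac12)\le f(1)$.
\end{proof}

\begin{lem}\label{lem:R}
Let $f\in\mathcal C$ and $d\nu:=f\,d\mu$. Then the sequence
$u_k:=\hat T^{k-1}f(1)$, $k\ge1$, is non-increasing and satisfies \eqref{eq:R}.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cone}, each $f_k:=\hat T^{k-1}f$ lies in $\mathcal C$, and
$u_{k+1}\le u_k$. Fix $0\le j<n$, and put $k:=n-j$ and $z:=T^{k-1}x$. By
\eqref{eq:shift},
\begin{align*}
Y_n(x)=j
&\iff\Sigma(x)\cap[k,k+j]=\{k\}
\iff\Sigma(z)\cap[1,j+1]=\{1\}\\
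&\iff a_1(z)=1\text{ and }a_2(z)>j
\iff z>\frac{j+1}{j+2}.
\end{align*}
Since $z$ has distribution $f_k\,d\mu$, it follows that
\[
\nu(Y_n=j)=\int_{(j+1)/(j+2)}^1\frac{f_k(z)}{z}\,dz.
\]
As $f_k$ is non-negative, concave and non-decreasing, we have
$zu_k\le f_k(z)\le u_k$. So the integrand lies between $u_k$ and
$\frac{j+2}{j+1}u_k$, on an interval of length $\frac1{j+2}$. This gives
\eqref{eq:R}.
\end{proof}

\subsection{Limit laws for the digit sums}

\begin{thm}\label{thm:main}
The process $X_n$ has the following properties.
\begin{enumerate}
\item With respect to every probability measure $\nu\ll\lambda$, the sequence
$\log(n-X_n)/\log n$ converges in distribution to the uniform distribution on
$[0,1]$.
\item Let $f\in\mathcal C$ (for instance $f\in\mathcal D$), let
$d\nu:=f\,d\mu$, and let $a\in(0,1)$. Then
\begin{equation}\label{eq:LDfull}
\nu\left(\frac{n-X_n}{n}>a\right)=\frac{-\log a+o(1)}{\log n}+\nu(a_1>n).
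\end{equation}
In particular,
\begin{equation}\label{eq:LD}
\nu\left(\frac{n-X_n}{n}>a\right)\sim\frac{-\log a}{\log n}
\end{equation}
holds if and only if $\nu(a_1>n)=o(1/\log n)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:R}, Proposition \ref{prop} applies to $d\nu=f\,d\mu$ for every
$f\in\mathcal C$. Since $\{Y_n=n\}=\{a_1>n\}$, this proves (2). It also proves
(1) for these measures.

To obtain (1) in general, fix $t\in(0,1)$ and consider those
$\rho\in L^1(\lambda)$ for which
\[
\int_{\{Y_n\le n^t\}}\rho\,d\lambda\longrightarrow t\int\rho\,d\lambda.
\]
They form a closed linear subspace, because all the functionals involved have
norm at most $1$. For each integer $r\ge1$ the function $1-(1-x)^r$ is a
positive multiple of an element of $\mathcal C$. Hence the subspace contains
$\rho_r(x):=(1-(1-x)^r)/x$, which is a polynomial of degree $r-1$. It therefore
contains all polynomials, and so it is the whole of $L^1(\lambda)$.
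\end{proof}

If $d\nu/d\lambda=f(x)/x$ is bounded, then $\nu(a_1>n)=O(1/n)$ and
\eqref{eq:LD} holds. The choice $f(x)=x$ gives the two laws displayed in the
introduction. The next example shows that the last term of \eqref{eq:LDfull}
cannot be dropped on all of $\mathcal D$.

\begin{example}\label{ex}
Let $f(x):=3/(3-\log x)^2$. For $x\in(0,1)$ we have
\[
f'(x)=\frac{6}{x(3-\log x)^3}>0,\qquad
f''(x)=\frac{6\log x}{x^2(3-\log x)^4}<0,
\]
and $\int_0^xf\,d\mu=3/(3-\log x)$. Hence $f\in\mathcal D$, while
\[
\nu\left(\frac{n-X_n}{n}>a\right)\ge\nu(a_1>n)=\frac{3}{3+\log(n+1)}.
\]
This already contradicts \eqref{eq:LD} for $a>e^{-3}$. By \eqref{eq:LDfull},
the true asymptotic is $(3-\log a)/\log n$ for every $a\in(0,1)$. In \cite{KS}
the term is lost when the event is split according to the last visit to
$(\frac12,1]$, which leaves out the orbits that have made no visit yet.
\end{example}

We close with two by-products of the proof.

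\begin{rem}
The law \eqref{eq:LD} holds for every probability measure $\nu$ with a Riemann
integrable Lebesgue density. Indeed, the relation
$\log n\int_{\{Y_n>an\}}\rho\,d\lambda\to-\log a\int\rho\,d\lambda$ holds for
the bounded functions $\rho_r$, and hence for all polynomials. It extends to
any Riemann integrable $\rho$, since such a function lies between two
polynomials whose integrals are arbitrarily close.
\end{rem}

\begin{rem}
For $\nu=\lambda$, Lemma \ref{lem:u} and the bounds \eqref{eq:upper} and
\eqref{eq:lower} give $u_n=1/\log n+O(1/\log^2n)$, an error term of the same
order as in \cite{Hee}. Inserting this in \eqref{eq:sum} with
$m=\lfloor n^t\rfloor+1$, and using the trivial upper bound $1$ when $m>n/2$,
we obtain
\[
\sup_{0<t<1}\bigl|\lambda(n-X_n\le n^t)-t\bigr|=O\Bigl(\frac1{\log n}\Bigr).
\]
This order is optimal, since $\lambda(X_n=n)\ge u_n/2$ by \eqref{eq:R}.
\end{rem}

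\end{document}
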